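\documentclass[reqno,letterpaper,11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\CC}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\diff}{\,\mathrm{d}}

\begin{document}

\title{Random walks on Coxeter and Artin groups:\\
return probabilities and spectral radius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
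We determine, up to absolute constants, the spectral radius of every symmetric
nearest-neighbour random walk on every finitely generated Coxeter or Artin
group. The answer is a finite-dimensional optimization problem on the Coxeter
diagram. With one more constraint, the same problem gives the return
probability at each time $2k$ up to a factor $C^k$, with $C$ absolute. We also
prove that the spectral radius of a Coxeter group exceeds that of the
associated right-angled group by at most seven times the largest weight of a
set of commuting generators. This gives exact asymptotics for Coxeter groups of
large type, for reflection groups of hyperbolic $3$-space and for random
Coxeter groups.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $V$ be a set with $n$ elements and let $\mathbf m=(m_{ij})_{i,j\in V}$ be a
Coxeter matrix: $m_{ii}=1$, and $m_{ij}=m_{ji}\in\{2,3,\ldots,\infty\}$ for
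$i\neq j$. The Artin group of $\mathbf m$ has one generator for each $i\in V$.
For each pair with $m_{ij}<\infty$, the two alternating words of length
$m_{ij}$ in the corresponding generators are set equal. The Coxeter group $W$
is the quotient in which the generators, now denoted by $\sigma_i$, are
involutions. We say that a group $\Gamma$ with generators $(g_i)_{i\in V}$ is
\emph{of type $\mathbf m$} if $g_ig_j=g_jg_i$ whenever $m_{ij}=2$, and if
$g_i\mapsto\sigma_i$ extends to a homomorphism $\Gamma\to W$. The Artin group,
the Coxeter group and all the intermediate quotients are of type $\mathbf m$.

Let $p=(p_i)_{i\in V}$ be a probability vector with positive entries. Let
$(X_k)$ be the random walk on $\Gamma$, started at the identity $e$, whose
steps are $g_i$ and $g_i^{-1}$ with probability $p_i/2$ each. We set
\[
r_k(\Gamma)=\mathbb P(X_{2k}=e)^{1/2k},\qquad
\rho(\Gamma)=\lim_{k\to\infty}r_k(\Gamma).
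\]
The number $\rho(\Gamma)$ is the spectral radius of the walk, introduced by
Kesten~\cite{Kesten}. The walk is called simple if $p_i=1/n$ for all $i$. Our
aim is to find the order of magnitude of $r_k(\Gamma)$ and $\rho(\Gamma)$,
uniformly in $n$, $\mathbf m$, $p$ and $k$.

\subsection{Earlier Estimates}
The \emph{commutation graph} $G$ has vertex set $V$, and its edges are the
pairs with $m_{ij}=2$. We write $\kappa$ for its clique number. Replacing every
$m_{ij}\geq3$ by $\infty$ gives the right-angled Coxeter group $W_G$ and the
right-angled Artin group $A_G$.

The two extreme right-angled cases are classical. If $G$ has no edge, the
Cayley graph of $W_G$ is a tree, and the simple walk has spectral radius
$2\sqrt{n-1}/n$ for $n\geq2$~\cite{Kesten}. If $G$ is complete, $r_k(W_G)$ is
the $L^{2k}$-norm of a Rademacher sum, whose order was found by
Montgomery-Smith~\cite{MS} and Hitczenko~\cite{Hitczenko}.

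For a general graph, the right-angled problem has mostly been studied through
sums of $G$-independent semicircular variables, in the sense of
M{\l}otkowski~\cite{Mlotkowski} and Speicher and Wysocza\'nski~\cite{SW}.
In~\cite{CM}, Collins and Miyagawa bound such sums by eigenvalues of $G$.
In~\cite{OTY}, Oliveira Santos, Tripathi and Youssef find the best bounds in
terms of the clique number. For the simple walk, these place $n\rho(W_G)$
between constant multiples of $\sqrt n+\kappa$ and $\sqrt{\kappa n}$. The two
bounds may differ by a factor of order $n^{1/4}$, and each is attained for some
graph. In~\cite{CaspersChen}, Caspers and Chen find the asymptotic norm when
$G$ is an Erd\H{o}s--R\'enyi graph.

Outside the right-angled case, accurate numerical bounds exist for particular
groups. The methods developed for surface groups~\cite{BCCH,Gouezel} are
carried over to hyperbolic triangle groups by Howarth and Nagnibeda
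in~\cite{HN}. In~\cite{Czajkowski}, Czajkowski obtains
$n\rho(W)\leq2\sqrt{3(n-3)}$ for the reflection group of a polyhedron with
$n\geq6$ faces in hyperbolic $3$-space. In~\cite{Fendler}, Fendler computes the
limits of the normalized return probabilities, for fixed $k$ and $n\to\infty$,
in Coxeter groups of large type, in Artin groups of extra large type and in
random Coxeter groups. Such limits do not bound the spectral radius from above.
We know of no earlier estimate of the correct order for all Coxeter matrices.

\subsection{Return Probabilities}
Set $D_{ij}=0$ if $m_{ij}=2$ and $D_{ij}=1$ otherwise. In particular,
$D_{ii}=1$. We call a vector $x\in\R_+^V$ \emph{admissible} if
\begin{equation}\label{admissible}
\sum_{i,j\in U}D_{ij}x_ix_j\leq\sum_{i\in U}p_i^2
\qquad\text{for all }U\subset V.
\end{equation}
For $k\in\{1,2,\ldots,\infty\}$, we define
\[
\Theta_k(p)=\max\Big\{\sum_{i\in V}x_i\ :\ x\text{ is admissible and }
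\sum_{i\in V}\frac{x_i^2}{p_i^2}\leq k\Big\}.
\]

\begin{theorem}[proved in Section~\ref{secmain}]\label{main}
For every Coxeter matrix $\mathbf m$, every group $\Gamma$ of type
$\mathbf m$, every $p$ and every integer $k\geq1$, we have
\[
\tfrac13\,\Theta_k(p)\leq r_k(\Gamma)\leq127\,\Theta_k(p)
\qquad\text{and}\qquad
\tfrac12\,\Theta_\infty(p)\leq\rho(\Gamma)\leq28\,\Theta_\infty(p).
\]
\end{theorem}

If $G$ has no edge, $\Theta_k(p)=\|p\|_2$ for all $k$. If $G$ is complete,
$\Theta_k(p)$ is the maximum of $\sum p_ib_i$ over $\|b\|_\infty\leq1$ and
$\|b\|_2\leq\sqrt k$, which is the functional of~\cite{Hitczenko,MS}. The proof
needs no information on the word problem in $\Gamma$: the lower bound is proved
in $A_G$ and the upper bound in $W$.

\subsection{Comparison with the Right-Angled Group}
Let $\omega_k(p)$ be the largest value of $\sum_{i\in C}p_i$ over the cliques
$C$ of $G$ with at most $k$ elements. The next result bounds the total effect
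of the relations with $3\leq m_{ij}<\infty$.

\begin{theorem}[see Theorem~\ref{ballcomparison}]\label{comparison}
For every Coxeter matrix and every $p$, we have
\[
\rho(W_G)\leq\rho(W)\leq\rho(W_G)+7\,\omega_\infty(p).
\]
\end{theorem}

Because the error is additive, Theorem~\ref{comparison} gives exact asymptotics
when cliques are small. For the simple walk, we deduce that
$n\rho(W)=2\sqrt n+O(1)$ for all Coxeter groups of large type and all
reflection groups of hyperbolic $3$-space. This removes the factor $\sqrt3$
from the bound of~\cite{Czajkowski}. If each pair of generators commutes
independently with probability $q$, then $\sqrt n\,\rho(W)$ tends to
$2/\sqrt{1-q}$, whatever the other entries of $\mathbf m$ are. This limit is
the edge of the $q$-Gaussian law which appears in~\cite{Fendler}.

\subsection{Organization of the Paper}
Section~\ref{secprelim} collects the facts we use on convolution operators,
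roots and pairings. Section~\ref{seccomparison} proves
Theorem~\ref{comparison}. Section~\ref{secgas} bounds the return probabilities
of $W_G$ by means of a hard-core gas of chords. Section~\ref{secmain} proves
Theorem~\ref{main}, and Section~\ref{secapplications} contains the applications
to simple random walks.

\section{Preliminaries}\label{secprelim}
This section fixes the notation and states the known results on which the
proofs rely.

\subsection{Convolution Operators}
The group algebra of $\Gamma$ acts on $\ell^2(\Gamma)$ by left convolution. We
denote by $\tau$ its canonical trace, and by $\|\cdot\|_a$ the associated
non-commutative $L^a$-norms. With
$M_\Gamma=\frac12\sum_ip_i(g_i+g_i^{-1})$, we have
$r_k(\Gamma)=\|M_\Gamma\|_{2k}$ and $\rho(\Gamma)=\|M_\Gamma\|$. Return
probabilities increase under quotients, so every group of type $\mathbf m$
satisfies
\begin{equation}\label{sandwich}
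r_k(A_G)\leq r_k(\Gamma)\leq r_k(W).
\end{equation}
This applies in particular to $\Gamma=W_G$.

Let $\psi$ be an element of the group algebra with $\|\psi\|_2=1$. Then
$\|\psi\psi^*\|_1=1$. H\"older's inequality, followed by interpolation between
$L^1$ and $L^2$, gives
\begin{equation}\label{holder}
|\tau(\psi^*M_\Gamma\psi)|
\leq r_k(\Gamma)\,\|\psi\psi^*\|_{2k/(2k-1)}
\leq r_k(\Gamma)\,\|\psi\psi^*\|_2^{1/k}.
\end{equation}
We write $\beta_k(\Gamma)$ for the norm of the compression of $M_\Gamma$ to the
ball of radius $k$ about $e$. Since $r_k(\Gamma)^k=\|M_\Gamma^k\delta_e\|_2$,
we have
\begin{equation}\label{ball}
r_k(\Gamma)\leq\beta_k(\Gamma),\qquad\beta_\infty(\Gamma)=\rho(\Gamma).
\end{equation}

\subsection{Roots and Descents}
We refer to~\cite{BB,Davis} for Coxeter groups. Two indices $i\neq j$ are
\emph{linked} if $m_{ij}\geq3$. The length of $w\in W$ is $|w|$, and $W^K$
denotes here the subgroup generated by $\{\sigma_i:i\in K\}$, for $K\subset V$.

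The group $W$ acts by reflections on the real vector space with basis
$(\alpha_i)_{i\in V}$ and bilinear form
$(\alpha_i,\alpha_j)=-\cos(\pi/m_{ij})$. An element of $W^K$ changes only the
coordinates indexed by $K$. Each root $\gamma=\sum\gamma_i\alpha_i$ is positive
or negative, that is, its nonzero coordinates have a common sign. We set
\[
\Inv(w)=\{\text{roots }\gamma>0:w^{-1}\gamma<0\},\qquad
\Des(w)=\{i:\alpha_i\in\Inv(w)\}=\{i:|\sigma_iw|<|w|\}.
\]
The set $\Inv(w)$ has $|w|$ elements and determines $w$. We need the following
facts.
\begin{enumerate}[label=\textbf{C.\arabic*},ref=C.\arabic*]
\item\label{finite} The group $W^{\Des(w)}$ is finite. By the classification of
finite Coxeter groups, the linked pairs in $\Des(w)$ form a forest of maximal
degree at most $3$. If $i,j\in\Des(w)$ are linked, some reduced word for $w$
begins with $\sigma_i\sigma_j\sigma_i$.
\item\label{coset} Each coset $W^Kw$ has a unique element $w_0$ with
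$\Des(w_0)\cap K=\varnothing$, and $|uw_0|=|u|+|w_0|$ for all $u\in W^K$.
\item\label{brink} The nonzero coordinates of a positive root are at least $1$
(Brink~\cite{Brink}).
\item\label{angle} If $\gamma,\gamma'\in\Inv(w)$, then $(\gamma,\gamma')>-1$
(Brink and Howlett~\cite{BH}).
\end{enumerate}
The reason for~\ref{angle} is that otherwise the cone
$\R_+\gamma+\R_+\gamma'$ would contain infinitely many roots, all in
$\Inv(w)$.

\subsection{Pairings}\label{secpairings}
A pairing of $\{1,\ldots,2k\}$ is \emph{compatible} with a word
$(i_1,\ldots,i_{2k})\in V^{2k}$ if paired positions carry the same letter, and
if the letters $i,j$ of any two crossing pairs satisfy $D_{ij}=0$. Set
\[
\mu_{2k}=\sum_{i_1,\ldots,i_{2k}\in V}p_{i_1}\cdots p_{i_{2k}}\,
\#\{\text{pairings compatible with }(i_1,\ldots,i_{2k})\}.
\]

\begin{lemma}\label{pairings}
A word represents the identity of $W_G$ if and only if it has a compatible
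pairing. In particular, $r_k(W_G)^{2k}\leq\mu_{2k}$.
\end{lemma}

\begin{proof}
By Tits' solution of the word problem, a trivial word is obtained from the
empty word by inserting factors $ii$ and exchanging consecutive letters $i,j$
with $D_{ij}=0$. Both moves preserve the existence of a compatible pairing.
Conversely, given a compatible pairing, take a pair which encloses no other
pair. Its letter commutes with all the letters between its two positions. We
cancel this pair and conclude by induction.
\end{proof}

Consider the monoid generated by $V$ with the relations $ij=ji$ for $D_{ij}=0$.
Let $c_i$ be the operator of left multiplication by $i$ on the $\ell^2$-space
of this monoid. The operators $c_i+c_i^*$ are $G$-independent semicircular
variables. The spectral measure of $\sum p_i(c_i+c_i^*)$ at the empty word is
symmetric, and its even moments are the numbers $\mu_{2k}$. Moreover,
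\begin{equation}\label{creation}
c_i^*c_j=\delta_{ij}+(1-D_{ij})c_jc_i^*,\qquad
\Big\|\sum_ic_ic_i^*\Big\|=\kappa.
\end{equation}
See~\cite{SW}, \cite[Section 2]{OTY} and~\cite[Section 3]{CaspersChen} for
these statements.

\section{Comparison with the Right-Angled Group}\label{seccomparison}
In this section, we split the Cayley graph of $W$ into two subgraphs. The
components of the first one embed in the Cayley graph of $W_G$. In the second
one, the labels at each vertex form a bounded number of cliques.

\subsection{Plain and Braided Edges}
For $i\in V$, let $K(i)=\{j:m_{ij}=2\}$. For $w\in W$, let $w^{(i)}$ be the
element of the coset $W^{K(i)}w$ given by~\ref{coset}. The group $W^{K(i)}$
fixes $\alpha_i$. Hence $i$ is a descent either of all the elements of this
coset or of none.

\begin{definition}
For $v\in W$ and $i\in\Des(v)$, set $J(i,v)=\Des(v^{(i)})\setminus\{i\}$. The
edge $\{v,\sigma_iv\}$, which has label $i$, is \emph{plain} if
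$J(i,v)=\varnothing$ and \emph{braided} otherwise.
\end{definition}

The elements of $J(i,v)$ are linked to $i$, and $i\in\Des(v^{(i)})$.
By~\ref{finite},
\begin{equation}\label{three}
|J(i,v)|\leq3.
\end{equation}

\begin{lemma}\label{roots}
Let $i\in\Des(v)$ and let $j$ be linked to $i$. If some $\gamma\in\Inv(v)$ has
$\gamma_i=0$ and $\gamma_j>0$, then $j\in J(i,v)$.
\end{lemma}

\begin{proof}
By~\ref{brink}, each index $l$ linked to $i$ with $\gamma_l>0$ contributes at
most $-1/2$ to $(\alpha_i,\gamma)$, and the other indices contribute $0$.
By~\ref{angle}, $j$ is the only such index. Thus $\gamma$ is supported on
$K(i)\cup\{j\}$.

Write $v=uv_0$ with $u\in W^{K(i)}$ and $v_0=v^{(i)}$. The root $u^{-1}\gamma$
has $j$-th coordinate $\gamma_j>0$, so it equals
$\gamma_j\alpha_j+\sum_{l\in K(i)}a_l\alpha_l$ with $a_l\geq0$. Therefore
\[
v^{-1}\gamma=\gamma_j\,v_0^{-1}\alpha_j+\sum_{l\in K(i)}a_l\,v_0^{-1}\alpha_l.
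\]
The left-hand side is a negative root, while the roots $v_0^{-1}\alpha_l$ with
$l\in K(i)$ are positive. It follows that $v_0^{-1}\alpha_j<0$, that is,
$j\in\Des(v_0)$.
\end{proof}

\begin{proposition}\label{plain}
There is a map $h:W\to W_G$, with $|h(v)|\leq|v|$, which sends each plain edge
to an edge with the same label, and which is injective on each connected
component of the graph of plain edges.
\end{proposition}

\begin{proof}
Say that $i\in\Des(v)$ is a plain descent of $v$ if $J(i,v)=\varnothing$. Let
$i\neq j$ be plain descents of $v$. They are not linked, since otherwise
Lemma~\ref{roots} with $\gamma=\alpha_j$ would give $j\in J(i,v)$. So
$\sigma_jv\in W^{K(i)}v$, and $i$ is a plain descent of $\sigma_jv$. In the
same way, $j$ is a plain descent of $\sigma_iv$.

We now use the usual diamond argument. Denote the generators of $W_G$ by
$\tilde\sigma_i$, and define $h(v)\in W_G$ and $o(v)\in W$ by induction on
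$|v|$. If $v$ has no plain descent, set $h(v)=e$ and $o(v)=v$. Otherwise,
choose a plain descent $i$ and set
\[
h(v)=\tilde\sigma_i\,h(\sigma_iv),\qquad o(v)=o(\sigma_iv).
\]
The choice does not matter. Indeed, by the first paragraph and the induction
hypothesis, two choices $i\neq j$ both lead to
$\tilde\sigma_i\tilde\sigma_jh(\sigma_i\sigma_jv)$ and $o(\sigma_i\sigma_jv)$.

Thus $h$ sends plain edges to edges with the same label, $|h(v)|\leq|v|$, and
$o$ is constant on each component. If $\pi:W_G\to W$ is the quotient map, then
$v=\pi(h(v))\,o(v)$ by induction. This proves the injectivity on each
component.
\end{proof}

\begin{proposition}\label{braided}
For $w\in W$, let $I(w)$ be the set of indices $i\notin\Des(w)$ such that the
edge $\{w,\sigma_iw\}$ is braided. Then $|I(w)|\leq|w|$, and $I(w)$ is a union
of at most six cliques of $G$.
\end{proposition}

\begin{proof}
Let $i\in I(w)$, and write $w=uw_0$ with $u\in W^{K(i)}$ and $w_0=w^{(i)}$. The
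reflection $\sigma_i$ commutes with $u$ and fixes $\alpha_l$ for $l\in K(i)$.
Hence $(\sigma_iw)^{(i)}=\sigma_iw_0$. Choose $j(i)\in J(i,\sigma_iw)$.
By~\ref{finite}, some reduced word for $\sigma_iw_0$ begins with
$\sigma_i\sigma_{j(i)}\sigma_i$. Setting $y_i=u\sigma_{j(i)}$ and
$v_i=\sigma_{j(i)}w_0$, we obtain
\[
w=y_iv_i,\qquad|w|=|y_i|+|v_i|,\qquad
y_i\in W^{K(i)\cup\{j(i)\}},\qquad i\in\Des(v_i).
\]
In particular, $\sigma_i$ occurs in a reduced word for $w$. All reduced words
for $w$ use the same letters, so $|I(w)|\leq|w|$. Note also that the root
$y_i\alpha_i$ has $i$-th coordinate $1$, that it is supported on
$K(i)\cup\{i,j(i)\}$, and that $w^{-1}y_i\alpha_i=v_i^{-1}\alpha_i<0$.

Call a linked pair $\{i,i'\}\subset I(w)$ \emph{special} if $i'=j(i)$ or
$i=j(i')$. Let $\{i,i'\}\subset I(w)$ be linked and not special. Then
$y_{i'}\alpha_{i'}$ has coordinate $1$ at $i'$ and coordinate $0$ at $i$.
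Neither $i$ nor $i'$ belongs to $K(i)\cup\{j(i)\}$, so the root
$\gamma=y_i^{-1}y_{i'}\alpha_{i'}$ also satisfies $\gamma_{i'}=1$ and
$\gamma_i=0$. It is therefore positive. Since
$v_i^{-1}\gamma=w^{-1}y_{i'}\alpha_{i'}<0$, it belongs to $\Inv(v_i)$.
Lemma~\ref{roots} gives $i'\in J(i,v_i)$.

By~\eqref{three}, each $i\in I(w)$ thus lies in at most three linked pairs of
$I(w)$ which are not special. A nonempty subset $U\subset I(w)$ contains at
most $|U|$ special pairs, hence at most $\frac52|U|$ linked pairs in total. So
some element of $U$ is linked to at most five others in $U$. Greedy colouring
then partitions $I(w)$ into at most six classes without linked pairs, and these
classes are cliques of $G$.
\end{proof}

\subsection{The Comparison Theorem}
Together with~\eqref{sandwich}, the case $k=\infty$ of the following result is
Theorem~\ref{comparison}.

\begin{theorem}\label{ballcomparison}
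For all $k\in\{1,2,\ldots,\infty\}$, we have
$\beta_k(W)\leq\beta_k(W_G)+7\,\omega_k(p)$.
\end{theorem}

\begin{proof}
Write the compression of $M_W$ to the ball of radius $k$ as $P+B+B^*$. Here $P$
is the weighted adjacency matrix of the plain edges. The entry $B(v,w)$ is
$p_i$ if $v=\sigma_iw$ with $i\in I(w)$, and is $0$ otherwise.

The matrix $P$ is block diagonal along the components of the graph of plain
edges. By Proposition~\ref{plain}, each block is entrywise dominated by a
principal submatrix of the compression of $M_{W_G}$ to its ball of radius $k$.
All entries are nonnegative, so $\|P\|\leq\beta_k(W_G)$.

Let $|v|\leq k$. The set $\Des(v)$ has at most $k$ elements, and it is a union
of two cliques by~\ref{finite}. So the row sums of $B$ are at most
$2\omega_k(p)$. By Proposition~\ref{braided}, the column sums are at most
$6\omega_k(p)$. The Schur test gives $\|B\|\leq\sqrt{12}\,\omega_k(p)$, and
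$2\sqrt{12}<7$.
\end{proof}

\section{A Gas of Chords}\label{secgas}
The goal of this section is Theorem~\ref{rightangled}, the upper bound for
$W_G$. We view the exponential generating function of the numbers $\mu_{2k}$ as
the partition function of a hard-core gas. We first replace the gas by a
density with few conflicts, and then extract admissible vectors from this
density.

\subsection{Densities with Few Conflicts}\label{secdensity}
Let $(\CC,\nu)$ be a finite measure space, and let
$\chi:\CC^2\to\{0,1\}$ be symmetric and measurable. Two points $u,v$ are in
conflict if $\chi(u,v)=1$. For a finite sequence $I$ of points, let $H(I)=1$ if
no two of its terms are in conflict, and $H(I)=0$ otherwise. Set
\[
Z=\sum_{k\geq0}\frac1{k!}\int H\diff\nu^{\otimes k},\qquad
N=\frac1Z\sum_{k\geq0}\frac k{k!}\int H\diff\nu^{\otimes k}.
\]
These are the partition function and the mean number of particles. For a
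measurable function $f:\CC\to[0,1]$, set
\[
\Cr(f)=\iint\chi(u,v)f(u)f(v)\diff\nu(u)\diff\nu(v).
\]

\begin{proposition}\label{density}
There is a random measurable function $f:\CC\to[0,1]$ such that
\[
\E\int f\diff\nu=N\qquad\text{and}\qquad\E\,\Cr(f)\leq2(\log Z-N).
\]
\end{proposition}

In the proof, the particles of the gas are revealed at independent uniform
times, and $f(v)$ is the conditional probability that $v$ is in conflict with
no particle. Up to a change of time, this process is the negative-fields
localization of Chen and Eldan~\cite{ChenEldan}. The principle that a revealed
part of a conflict-free set confines the rest to a region with few conflicts
goes back to Kleitman and Winston~\cite{KW}.

\begin{proof}
We write $IJ$ for the concatenation of two sequences. Let $H(J|I)=1$ if no term
of $J$ is in conflict with a term of $I$, and $H(J|I)=0$ otherwise. Then
$H(IJ)=H(I)H(J)H(J|I)$. For $r\in[0,1]$, define
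\[
Z_r(I)=\sum_{k\geq0}\frac{(1-r)^k}{k!}\int H(J)H(J|I)\diff\nu^{\otimes k}(J)
\ \in[1,e^{\nu(\CC)}],
\]
and
\[
\varphi(r,I)=\log Z_r(I),\qquad
d_v(r,I)=\varphi(r,Iv)-\varphi(r,I),\qquad
f_{r,I}(v)=H(v|I)\,e^{d_v(r,I)}.
\]
We have $d_v\leq0$, so $0\leq f_{r,I}\leq1$. Differentiating the series gives
\begin{equation}\label{dphi}
\partial_r\varphi(r,I)=-\int f_{r,I}\diff\nu.
\end{equation}
For a bounded measurable function $g(r,I)$ which is symmetric in the terms of
$I$, set
\[
\E_rg=\frac1Z\sum_{k\geq0}\frac{r^k}{k!}
\int H(I)Z_r(I)\,g(r,I)\diff\nu^{\otimes k}(I).
\]
The binomial formula gives $\E_r1=1$. Suppose that $g$ has a bounded continuous
derivative in $r$, as all the functions below do. Differentiating term by term
and using~\eqref{dphi}, we get $\frac{\mathrm d}{\mathrm dr}\E_rg=\E_r\LL g$,
where
\[
\LL g(r,I)=\partial_rg(r,I)+\int f_{r,I}(u)\big(g(r,Iu)-g(r,I)\big)\diff\nu(u).
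\]

We apply this to three functions, writing $f$ for $f_{r,I}$. Set
\[
\eta(u,v)=\varphi(r,Iuv)-\varphi(r,Iu)-\varphi(r,Iv)+\varphi(r,I),\qquad
a(u,v)=(1-\chi(u,v))\,e^{\eta(u,v)}.
\]
Both quantities are symmetric in $u$ and $v$. Appending $u$ to $I$ adds
$\eta(u,v)$ to $d_v$ and multiplies $f(v)$ by $a(u,v)$. By~\eqref{dphi},
\[
\partial_rd_v=\int f(u)\big(1-a(u,v)\big)\diff\nu(u),\qquad
\partial_rf(v)=f(v)\,\partial_rd_v.
\]
It follows that
\begin{align}
\LL\big(f(v)\big)&=0,\label{gen1}\\
\LL\varphi&=-\int f\diff\nu+\int f(v)\,d_v\diff\nu(v),\label{gen2}\\
\LL\big(f(v)\,d_v\big)&=f(v)\int f(u)\,(1-a+a\eta)(u,v)\diff\nu(u)
\geq f(v)\int\chi(u,v)f(u)\diff\nu(u).\label{gen3}
\end{align}
For the last inequality, note that $1-a+a\eta$ equals $1$ if $\chi=1$, and
equals $1-e^\eta+\eta e^\eta\geq0$ if $\chi=0$.

Under $\E_0$, the sequence $I$ is empty, $\varphi=\log Z$ and
$\int f\diff\nu=N$. By~\eqref{gen1}, $\E_r\int f\diff\nu=N$ for all $r$. Set
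$F(r)=-\E_r\int f(v)\,d_v\diff\nu(v)$. Since $\varphi(1,\cdot)=0$, we have
$F(1)=0$, and integrating~\eqref{gen2} gives
\[
\log Z=N+\int_0^1F(r)\diff r.
\]
By~\eqref{gen3}, $\E_r\Cr(f)\leq-F'(r)$. Consequently,
\[
\int_0^12r\,\E_r\Cr(f)\diff r\leq-\int_0^12rF'(r)\diff r
=2\int_0^1F(r)\diff r=2(\log Z-N).
\]
It remains to choose $r$ with density $2r$, to choose $I$ according to $\E_r$,
and to take $f=f_{r,I}$.
\end{proof}

\subsection{From Densities to Admissible Vectors}
Fix $T>0$. From now on, $\CC$ is the set of \emph{chords} $(i,s,t)$, with
$i\in V$ and $0<s<t<T$. The measure $\nu$ is $p_i^2\diff s\diff t$ on the
chords with label $i$. Two chords $(i,s,t)$ and $(j,s',t')$ are in conflict if
$D_{ij}=1$ and if they cross, meaning that $s<s'<t<t'$ or $s'<s<t'<t$. Set
\[
\Lambda_T=\max\Big\{\sum_{i\in V}x_i\ :\ x\text{ is admissible and }
x_i\leq Tp_i^2\text{ for all }i\Big\}.
\]

\begin{proposition}\label{slices}
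For every measurable $f:\CC\to[0,1]$, we have
\[
\int f\diff\nu\leq2\sqrt{12}\,T\Lambda_T+\tfrac16\Cr(f).
\]
\end{proposition}

\begin{proof}
Define three functions on $\CC$ by
\begin{gather*}
L(i,s,t)=\int_0^sf(i,s',t)\diff s',\qquad
R(i,s,t)=\int_t^Tf(i,s,t')\diff t',\\
Y(i,s,t)=\sum_{j\in V}D_{ij}\,p_j^2\,R(j,s,t).
\end{gather*}
The reflection $(i,s,t)\mapsto(i,T-t,T-s)$ preserves $\nu$ and the conflicts,
and it exchanges the roles of $L$ and $R$. It is therefore enough to prove that
\begin{equation}\label{half}
\int_{\{L\geq R\}}f\diff\nu\leq\sqrt{12}\,T\Lambda_T+\tfrac1{12}\Cr(f).
\end{equation}
Writing two crossing chords as $(i,s',t)$ and $(j,s,t')$ with $s'<s<t<t'$, we
find
\[
\Cr(f)=2\sum_{i,j}D_{ij}\,p_i^2p_j^2\int_{s'<s<t<t'}f(i,s',t)f(j,s,t')
\diff s'\diff s\diff t\diff t'=2\int LY\diff\nu.
\]
The set $\{L\geq R,\ RY>6\}$ is contained in $\{LY>6\}$, so its measure is at
most $\Cr(f)/12$. As $f\leq1$, its contribution to~\eqref{half} is at most
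$\Cr(f)/12$.

It remains to integrate $f$ over $\{RY\leq6\}$. Fix $s$. For each $i$, the
functions $t\mapsto R(i,s,t)$ and $t\mapsto Y(i,s,t)$ are continuous and
nonincreasing on $[s,T]$, and they vanish at $T$. Hence the set of $t\in[s,T]$
where their product is at most $6$ is an interval $[t_i,T]$. The mass of
$f\diff\nu$ on the slice of $\{RY\leq6\}$ at $s$ is $\sum_ix_i$, where
\[
x_i=p_i^2\,R(i,s,t_i)\leq Tp_i^2.
\]
If $t_j\geq t_i$, then $x_j\leq p_j^2R(j,s,t_i)$. Therefore
\[
x_i\sum_{j:\,t_j\geq t_i}D_{ij}x_j\leq p_i^2\,R(i,s,t_i)\,Y(i,s,t_i)\leq6p_i^2.
\]
Summing over $i\in U$ gives
$\sum_{i,j\in U}D_{ij}x_ix_j\leq12\sum_{i\in U}p_i^2$ for every $U\subset V$.
Thus $x/\sqrt{12}$ is admissible, and $\sum_ix_i\leq\sqrt{12}\,\Lambda_T$.
Integrating over $s\in(0,T)$ proves~\eqref{half}.
\end{proof}

\subsection{The Right-Angled Upper Bound}

\begin{theorem}\label{rightangled}
We have $\rho(W_G)\leq21\,\Theta_\infty(p)$, and $r_k(W_G)\leq30\,\Theta_k(p)$
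for every integer $k\geq1$.
\end{theorem}

\begin{proof}
Let $Z(T)$ and $N(T)$ be the quantities of Section~\ref{secdensity} for the gas
of chords. Sorting the $2k$ endpoints of $k$ chords without conflict produces a
word with a compatible pairing. The sorted endpoints range over a simplex of
volume $T^{2k}/(2k)!$. Thus
\[
Z(T)=\sum_{k\geq0}\frac{\mu_{2k}T^{2k}}{(2k)!},\qquad
2N(T)=T\,(\log Z)'(T).
\]
By Section~\ref{secpairings}, $Z$ is the Laplace transform of a probability
measure. So $\log Z$ is convex and vanishes at $0$, which gives
$2N\geq\log Z$. Propositions~\ref{density} and~\ref{slices} give
\[
N\leq2\sqrt{12}\,T\Lambda_T+\tfrac13(\log Z-N).
\]
Combining the last two inequalities, we obtain
\begin{equation}\label{logZ}
\log Z(T)\leq4N(T)-\log Z(T)\leq6\sqrt{12}\,T\Lambda_T\leq21\,T\Lambda_T.
\end{equation}

Let $M=M_{W_G}$. By Lemma~\ref{pairings}, $\tau(\cosh TM)\leq Z(T)$. As
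$T\to\infty$, the quantity $T^{-1}\log\tau(\cosh TM)$ tends to $\|M\|$. Since
$\Lambda_T\leq\Theta_\infty(p)$, the first claim follows from~\eqref{logZ}.

For the second claim, choose $T$ with $\log Z(T)=2k$. The elementary inequality
$y^{2k}\leq2(2k/eT)^{2k}\cosh(Ty)$ gives $r_k(W_G)\leq\sqrt2\cdot2k/T$.
By~\eqref{logZ}, we may scale down a maximizer of $\Lambda_T$ to get an
admissible $x$ with $x_i\leq Tp_i^2$ and $\sum x_i=2k/(21T)$. Then
$\sum x_i^2/p_i^2\leq T\sum x_i\leq k$. Hence $\Theta_k(p)\geq2k/(21T)$, and
$r_k(W_G)\leq21\sqrt2\,\Theta_k(p)\leq30\,\Theta_k(p)$.
\end{proof}

\section{Return Probabilities}\label{secmain}
In this section, we prove Theorem~\ref{main}. We still need a lower bound in
$A_G$, and a bound on $\beta_k(W_G)$ in terms of $r_k(W_G)$.

\subsection{The Lower Bound}

\begin{proposition}\label{lower}
We have $\rho(A_G)\geq\frac12\Theta_\infty(p)$, and
$r_k(A_G)\geq\frac13\Theta_k(p)$ for every integer $k\geq1$.
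\end{proposition}

\begin{proof}
Let $x$ be admissible and set $t_i=x_i/p_i^2$. Apply~\eqref{admissible} to
$U=\{i:t_i>t\}$ and integrate over $t>0$. This gives
\begin{equation}\label{layers}
\sum_{i,j}D_{ij}x_ix_j\min(t_i,t_j)\leq\sum_ip_i^2t_i=\sum_ix_i.
\end{equation}
Identify $V$ with $\{1,\ldots,n\}$ in such a way that $t_1\leq\cdots\leq t_n$.
Fix $\theta\in(0,1)$, and set
\[
b_i=\theta x_i/p_i,\qquad y_i=(g_i+g_i^{-1})/\sqrt2,\qquad
\xi=(1+b_1y_1)\cdots(1+b_ny_n).
\]
Then $\xi=\sum_{U\subset V}b_Uy_U$, where $b_U$ and $y_U$ are the products over
$U$ in increasing order. The group elements appearing in this expansion have
distinct images in $\mathbb Z^V$. So the $y_U$ are orthonormal, and
$\|\xi\|_2^2=\prod_i(1+b_i^2)$. Let $\psi=\xi/\|\xi\|_2$.

If $U$ contains no $j\leq i$ with $D_{ij}=1$, then $y_iy_U=y_{U\cup\{i\}}$. All
the numbers $\tau(y_{U'}^*y_iy_U)$ are nonnegative. Keeping only the terms
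coming from such sets $U$, together with their adjoints, we get
\[
\tau(\psi^*y_i\psi)\geq2b_i\prod_{j\leq i,\ D_{ij}=1}\frac1{1+b_j^2}
\geq2b_i\Big(1-\sum_{j\leq i}D_{ij}b_j^2\Big).
\]
Now $M_{A_G}=\sum p_iy_i/\sqrt2$, $p_ib_i=\theta x_i$ and
$b_j^2=\theta^2x_jt_j$. By~\eqref{layers},
\begin{equation}\label{energy}
\tau(\psi^*M_{A_G}\psi)
\geq\sqrt2\Big(\theta\sum_ix_i-\theta^3\sum_{j\leq i}D_{ij}x_ix_jt_j\Big)
\geq\sqrt2\,(\theta-\theta^3)\sum_ix_i.
\end{equation}
For $\theta=1/\sqrt3$, the constant exceeds $1/2$. This proves the first claim.

Assume in addition that $\sum x_i^2/p_i^2\leq k$. The element $(\xi\xi^*)^2$
has nonnegative coefficients, so its trace can only increase when we pass to
the quotient $\mathbb Z^V$. Hence
\[
\|\psi\psi^*\|_2^2\leq\prod_i\frac{1+6b_i^2+\frac32b_i^4}{(1+b_i^2)^2}
\leq\prod_i(1+4b_i^2)\leq e^{4\theta^2k}.
\]
By~\eqref{holder} and~\eqref{energy},
$r_k(A_G)\geq\sqrt2\,(\theta-\theta^3)e^{-2\theta^2}\sum x_i$. For
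$\theta=2/5$, the constant exceeds $1/3$.
\end{proof}

\subsection{The Upper Bound}
The next lemma rests on a crude form of Haagerup's inequality~\cite{Haagerup},
whose constant does not depend on $G$. The use of medians for such inequalities
is standard, see~\cite{CR}.

\begin{lemma}\label{balltomoment}
For every integer $k\geq1$, we have $\beta_k(W_G)\leq4\,r_k(W_G)$.
\end{lemma}

\begin{proof}
Let $\psi$ and $\psi'$ be unit vectors supported on the ball of radius $k$ in
$W_G$. By~\eqref{holder}, it suffices to show that $\|\psi\psi'\|_2\leq4^k$.

Call a product $uv$ reduced if $|uv|=|u|+|v|$. In that case
$\Inv(u)\subset\Inv(uv)$, so an element $w$ has at most $2^{|w|}$ reduced
factorizations. Set
\[
F(u)=\sum_{z:\ uz\text{ reduced}}|\psi(uz)|^2,\qquad
F'(v)=\sum_{z:\ z^{-1}v\text{ reduced}}|\psi'(z^{-1}v)|^2.
\]
Then $\sum_uF(u)\leq2^k$ and $\sum_vF'(v)\leq2^k$.

The Cayley graph of $W_G$ is the $1$-skeleton of a CAT(0) cube
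complex~\cite{Davis}, hence a median graph. So any two elements can be written
as $uz$ and $z^{-1}v$, where the products $uz$, $z^{-1}v$ and $uv$ are all
reduced. By the Cauchy--Schwarz inequality,
\[
|(\psi\psi')(w)|\leq\sum_{w=uv\text{ reduced}}\sqrt{F(u)F'(v)}.
\]
Only elements with $|w|\leq2k$ contribute, and for those the sum has at most
$4^k$ terms. Therefore
$\|\psi\psi'\|_2^2\leq4^k\sum_{u,v}F(u)F'(v)\leq16^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The lower bounds follow from~\eqref{sandwich} and Proposition~\ref{lower}.

If $C$ is a clique, the vector equal to $p$ on $C$ and to $0$ elsewhere is
admissible. Hence $\omega_k(p)\leq\Theta_k(p)$ for all $k\leq\infty$. We now
use \eqref{sandwich}, \eqref{ball}, Theorem~\ref{ballcomparison},
Lemma~\ref{balltomoment} and Theorem~\ref{rightangled} to get
\[
r_k(\Gamma)\leq\beta_k(W)\leq4\,r_k(W_G)+7\,\omega_k(p)\leq127\,\Theta_k(p).
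\]
In the same way,
$\rho(\Gamma)\leq\rho(W_G)+7\,\omega_\infty(p)\leq28\,\Theta_\infty(p)$.
\end{proof}

\section{Simple Random Walks}\label{secapplications}
In this section, $p_i=1/n$ for all $i$, and $n\geq2$. Thus
$\omega_\infty(p)=\kappa/n$.

\subsection{Almost Commuting Sets}
Up to a logarithm, $\Theta_\infty(p)$ can be read from a single set of
generators. For a nonempty $U\subset V$, let
$d(U)=|U|^{-1}\sum_{i,j\in U}D_{ij}$. This is one plus the average degree of
the Coxeter diagram induced on $U$. Let $S=\max_U|U|/\sqrt{d(U)}$.

\begin{corollary}
Every group $\Gamma$ of type $\mathbf m$ satisfies
\[
\tfrac16\,S\leq n\rho(\Gamma)\leq28\,(2\log_2n+3)\,S.
\]
\end{corollary}

\begin{proof}
The number $n\Theta_\infty(p)$ is the maximum of $\sum b_i$ over the vectors
$b\geq0$ such that $\sum_{i,j\in U}D_{ij}b_ib_j\leq|U|$ for all $U$.

Given $U$, at least half of its elements $i$ satisfy
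$\sum_{j\in U}D_{ij}\leq2d(U)$. Taking $b_i=(2d(U))^{-1/2}$ on these elements,
and $b_i=0$ elsewhere, shows that $n\Theta_\infty(p)\geq S/(2\sqrt2)$.

Conversely, let $b$ satisfy the constraints. Then $b_i\leq1$ for all $i$. The
entries smaller than $1/n$ sum to at most $1\leq S$. For each integer
$0\leq l\leq\log_2n$, let $U_l=\{i:2^{-l-1}<b_i\leq2^{-l}\}$. If $U_l$ is not
empty, then $d(U_l)\leq4^{l+1}$, and so
$\sum_{i\in U_l}b_i\leq2^{-l}|U_l|\leq2S$. Hence
$n\Theta_\infty(p)\leq(2\log_2n+3)S$. We conclude by Theorem~\ref{main}.
\end{proof}

\subsection{Exact Asymptotics}
We combine Theorem~\ref{comparison} with a bound for $W_G$ that comes
from~\eqref{creation}. The computation behind that bound is due to Caspers and
Chen~\cite[Section 3]{CaspersChen}; see also~\cite{CM}.

\begin{proposition}\label{spectral}
Let $0\leq q<1$, and let $Q$ be the matrix with entries $1-q-D_{ij}$. Then
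\[
n\rho(W)\leq2\sqrt{\frac{n+\kappa\|Q\|}{1-q}}+7\kappa.
\]
\end{proposition}

\begin{proof}
Set $c=\sum_ic_i$. By~\eqref{creation},
$c^*c=n+q\,cc^*+\sum_{i,j}Q_{ij}c_jc_i^*$, and the last sum has norm at most
$\kappa\|Q\|$. Hence $(1-q)\|c\|^2\leq n+\kappa\|Q\|$. By
Section~\ref{secpairings}, $n\rho(W_G)\leq\|c+c^*\|\leq2\|c\|$. We conclude by
Theorem~\ref{comparison}.
\end{proof}

\begin{corollary}\label{exact}
\begin{enumerate}
\item If $W$ is of large type, that is, if $m_{ij}\geq3$ for all $i\neq j$,
then
\[
2\sqrt{n-1}\leq n\rho(W)\leq2\sqrt{n-1}+7.
\]
\item If $W$ is the reflection group of a Coxeter polyhedron with $n$ faces in
hyperbolic $3$-space, then
\[
2\sqrt{n-1}\leq n\rho(W)\leq2\sqrt n+29.
\]
\item Fix $0\leq q<1$. Let $G$ be an Erd\H{o}s--R\'enyi graph on $n$ vertices
with edge probability $q$. Set $m_{ij}=2$ on the edges of $G$, and choose the
other off-diagonal entries arbitrarily in $\{3,4,\ldots,\infty\}$, possibly
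depending on $G$. Then, as $n\to\infty$,
\[
\sqrt n\,\rho(W)\longrightarrow\frac2{\sqrt{1-q}}\qquad\text{in probability.}
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Every Coxeter group of rank $n$ is a quotient of the free product of $n$ groups
of order two. So Kesten's formula gives the lower bounds in 1 and 2. In case 1,
$W_G$ is this free product and $\kappa=1$, and Theorem~\ref{comparison} gives
the upper bound.

In case 2, the planes of two faces meet only if the faces share an edge. This
is a consequence of a theorem of Andreev, see~\cite[Section 4.2]{Czajkowski}.
Hence $G$ is planar and has at most $3n$ edges. Moreover $\kappa\leq3$, because
hyperbolic $3$-space does not contain four pairwise orthogonal planes. For
$q=0$, the matrix $Q$ is the adjacency matrix of $G$, and its Hilbert--Schmidt
norm is at most $\sqrt{6n}$. Proposition~\ref{spectral} gives
\[
n\rho(W)\leq2\sqrt{n+3\sqrt{6n}}+21\leq2\sqrt n+3\sqrt6+21\leq2\sqrt n+29.
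\]

In case 3, with probability tending to one, $\kappa=O(\log n)$ by a first
moment bound, and $\|Q\|=O(\sqrt n)$ by the theorem of F\"uredi and
Koml\'os~\cite{FK}. Proposition~\ref{spectral} then gives
\[
\sqrt n\,\rho(W)\leq\frac2{\sqrt{1-q}}+O\Big(\frac{\log n}{\sqrt n}\Big).
\]
For the reverse inequality, we use the moment count
of~\cite{Fendler,Mlotkowski}. Fix $k$ and a pairing $\pi$ of
$\{1,\ldots,2k\}$ with $\mathrm{cr}(\pi)$ crossings. By the law of large
numbers for subgraph counts, the number of words with $k$ distinct letters that
are compatible with $\pi$ is $(q^{\mathrm{cr}(\pi)}+o(1))n^k$ in probability.
These words are trivial in $W$ by Lemma~\ref{pairings}, and different pairings
give different words. Thus, in probability,
\[
\big(\sqrt n\,\rho(W)\big)^{2k}\geq n^k\,\mathbb P(X_{2k}=e)
\geq\sum_\pi q^{\mathrm{cr}(\pi)}-o(1).
\]
The sum is the $2k$-th moment of the $q$-Gaussian law, whose support is
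$[-2/\sqrt{1-q},\,2/\sqrt{1-q}]$~\cite{BKS}. Its $2k$-th root therefore tends
to $2/\sqrt{1-q}$ as $k\to\infty$, which completes the proof.
\end{proof}

\begin{remark}
The constants in Theorems~\ref{main} and~\ref{comparison} have not been
optimized. Theorem~\ref{main} gives the order of $\rho(\Gamma)$, and not that
of $1-\rho(\Gamma)$ when $\rho(\Gamma)$ is close to $1$. For Artin groups, our
method gives the order of magnitude but no analogue of the exact constants in
Corollary~\ref{exact}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCCH} L. Bartholdi, S. Cantat, T. Ceccherini-Silberstein and P. de la
Harpe. Estimates for simple random walks on fundamental groups of surfaces.
\emph{Colloq. Math.} 72 (1997).

\bibitem{BB} A. Bj\"orner and F. Brenti. \emph{Combinatorics of Coxeter
Groups}. Springer, 2005.

\bibitem{BKS} M. Bo\.zejko, B. K\"ummerer and R. Speicher. $q$-Gaussian
processes: non-commutative and classical aspects. \emph{Comm. Math. Phys.} 185
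(1997).

\bibitem{Brink} B. Brink. The set of dominance-minimal roots.
\emph{J. Algebra} 206 (1998).

\bibitem{BH} B. Brink and R. B. Howlett. A finiteness property and an automatic
structure for Coxeter groups. \emph{Math. Ann.} 296 (1993).

\bibitem{CaspersChen} M. Caspers and E. Chen. Strongly convergent matrix models
for $q$-Gaussian algebras. arXiv:2607.15100.

\bibitem{CR} I. Chatterji and K. Ruane. Some geometric groups with rapid decay.
\emph{Geom. Funct. Anal.} 15 (2005).

\bibitem{ChenEldan} Y. Chen and R. Eldan. Localization schemes: a framework for
proving mixing bounds for Markov chains. arXiv:2203.04163.

\bibitem{CM} B. Collins and A. Miyagawa. Operator-valued Khintchine inequality
for $\epsilon$-free semicircles. arXiv:2503.10558.

\bibitem{Czajkowski} J. Czajkowski. Non-uniqueness phase of Bernoulli
percolation on reflection groups for some polyhedra in $\mathbb H^3$.
arXiv:1303.5624.

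\bibitem{Davis} M. W. Davis. \emph{The Geometry and Topology of Coxeter
Groups}. Princeton University Press, 2008.

\bibitem{Fendler} G. Fendler. Central limit theorems for Coxeter systems and
Artin systems of extra large type. arXiv:math/0311076.

\bibitem{FK} Z. F\"uredi and J. Koml\'os. The eigenvalues of random symmetric
matrices. \emph{Combinatorica} 1 (1981).

\bibitem{Gouezel} S. Gou\"ezel. A numerical lower bound for the spectral radius
of random walks on surface groups. arXiv:1310.4265.

\bibitem{Haagerup} U. Haagerup. An example of a non nuclear $C^*$-algebra,
which has the metric approximation property. \emph{Invent. Math.} 50 (1979).

\bibitem{Hitczenko} P. Hitczenko. Domination inequality for martingale
transforms of a Rademacher sequence. \emph{Israel J. Math.} 84 (1993).

\bibitem{HN} M. Howarth and T. Nagnibeda. Cone types and spectral radius of
hyperbolic triangle groups and hyperbolic tessellations. arXiv:2312.12178.

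\bibitem{Kesten} H. Kesten. Symmetric random walks on groups.
\emph{Trans. Amer. Math. Soc.} 92 (1959).

\bibitem{KW} D. J. Kleitman and K. J. Winston. On the number of graphs without
4-cycles. \emph{Discrete Math.} 41 (1982).

\bibitem{Mlotkowski} W. M{\l}otkowski. $\Lambda$-free probability.
\emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.} 7 (2004).

\bibitem{MS} S. J. Montgomery-Smith. The distribution of Rademacher sums.
\emph{Proc. Amer. Math. Soc.} 109 (1990).

\bibitem{OTY} P. Oliveira Santos, R. Tripathi and P. Youssef. Khintchine
inequalities, trace monoids and Tur\'an-type problems. arXiv:2506.02517.

\bibitem{SW} R. Speicher and J. Wysocza\'nski. Mixtures of classical and free
independence. \emph{Arch. Math.} 107 (2016).

\end{thebibliography}

\end{document}
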